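\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Do}{D^{*}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}

\title{\bf A short construction of an incomplete limit\\
of complete Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=8pt

\begin{abstract}
Topping showed that a limit of complete Ricci flows with only local
curvature bounds can be complete at first and incomplete later. In
this note we give a simpler proof of his theorem. Our flows start from
a thin cigar restricted to the disc, with no gluing, and we control
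them using three explicit barriers. The same barriers locate the exact
time after which completeness fails.
\end{abstract}

\section{Introduction}

\subsection{Compactness under local curvature bounds}
\label{background}

Let $(M_k,g_k(t),q_k)$ be pointed complete Ricci flows of a fixed
dimension, defined for $t$ in an open interval $I$ containing $0$. A
local form of Hamilton's compactness theorem \cite{Ham}, stated in
\cite[Theorem 1.2]{Top}, has the following two hypotheses.
\begin{enumerate}
\item[(i)] For each $R>0$, the curvature of $g_k(t)$ is bounded on
$B_{g_k(0)}(q_k,R)\times I$, independently of $k$.
\item[(ii)] The injectivity radius of $g_k(0)$ at $q_k$ has a positive
lower bound independent of $k$.
\end{enumerate}
It concludes that a subsequence converges, in the
Hamilton-Cheeger-Gromov sense, to a pointed Ricci flow that is complete
at time $0$. A subsequence has at most one such limit, up to a
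time-independent isometry. The limit was often claimed to be complete
at all times, until Topping \cite{Top} found a counterexample on the
disc. Our purpose is to reprove his main theorem by a shorter route.

\subsection{A cigar inside a cusp: the idea of the construction}

Write $D$ for the open unit disc, $\Do=D\setminus\{0\}$, $r=|z|$ and
$s=-\ln r$. The complete hyperbolic metric on $\Do$ is
$g_{hyp}=(rs)^{-2}|dz|^2$.

We restrict to $D$ a cigar metric whose cylindrical part has radius
$\mu=\sqrt{2T/k}$ and whose tip lies near $s=k$. Its area is about
$4\pi T$, and concentrates at the origin as $k\to\infty$. We then run
the Ricci flow that makes this metric complete instantly. The flow
creates a cusp for us, so there is no need to attach one.

The cigar loses area at rate $4\pi$, and its tip recedes along
$s=k(1-t/T)$. Where $s$ is comparable to $k$, the cusp $2t\,g_{hyp}$
has radius $\sqrt{2t}/s\ll\mu$. Until time $T$, therefore, the cigar
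holds the flow above $2t\,g_{hyp}$ on a long annulus.

In the other direction, \emph{adding the radii of the cusp and the
cylinder gives a supersolution}. This one barrier tends to
$2t\,g_{hyp}$ as $k\to\infty$, which identifies the limit up to time
$T$. On a small annulus $S\le s\le k$ its area is little more than
$4\pi T$, so a cap sliding along it crosses that annulus in time little
more than $T$. This closes up the cusp. Finally, translating time by
$\frac12$ turns $2t\,g_{hyp}$ into $(1+2t)g_{hyp}$.

\subsection{The precise statement}

The following is \cite[Theorem 1.3]{Top}, slightly strengthened. There
$\eta$ is one particular small number, and Parts 3 and 4 are asserted
for $t\ge1$. We write $D_\rho=\{r<\rho\}$, and $K$ for the Gauss
curvature.

\begin{thm}[Main Theorem]
\label{main}
Fix any $\eta\in(0,1)$. There are smooth complete Ricci flows $g_k(t)$
on $D$ and a smooth Ricci flow $g_\infty(t)$ on $\Do$, for
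$t\in[0,\infty)$, with the following properties.
\begin{enumerate}
\item $g_k\to g_\infty$ smoothly locally on $\Do\times[0,\infty)$.
\item $g_\infty(t)=(1+2t)g_{hyp}$ whenever $0\le t\le\eta$.
\item $(\Do,g_\infty(t))$ is incomplete whenever $t>\eta$.
\item $g_\infty$ extends to a smooth Ricci flow on
$D\times(\eta,\infty)$, and $g_k$ converges to the extension smoothly
locally there.
\item For each $\ep\in(0,\frac12)$, the curvatures $|K[g_k(t)]|$ are
bounded independently of $k$ on
$(D_{1-\ep}\setminus D_\ep)\times[0,\infty)$ and on
$D_{1-\ep}\times[1,\infty)$.
\end{enumerate}
\end{thm}

The counterexample follows as in \cite{Top}. Fix $q\in\Do$ and consider
$(D,g_k(t+\frac\eta2),q)$ for $t\in(-\frac\eta2,1)$. At time $0$ these
metrics converge smoothly locally on $\Do$ to the complete metric
$(1+\eta)g_{hyp}$. This gives (ii). It also shows that their balls of
any fixed radius about $q$ lie in a fixed compact subset of $\Do$ for
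large $k$, so Part 5 gives (i). By uniqueness, the limit is
$(\Do,g_\infty(t+\frac\eta2),q)$, and Part 3 yields:

\begin{cor}[Topping]
Under hypotheses (i) and (ii), the limit that is complete at time $0$
may be incomplete at later times.
\end{cor}

The estimates are all in Section \ref{estimates}, and the theorem is
deduced in Section \ref{limit}. Appendix \ref{2D} contains the formulae
and the two standard results that we quote. Appendix \ref{compapp}
proves the comparison principle.

\subsection{Other approaches, and the origins of this one}

The proof in \cite{Top} joins a cusp to a cigar and traps the result
between two cigar solitons, a technique from \cite{GT3}. It identifies
the limit by combining a lower barrier with Chen's curvature estimate
\cite{Chen} and Yau's Schwarz lemma \cite{Yau}. It closes the cusp in
two stages, first removing the cigar and then quoting the cusp
contraction estimate \cite[Lemma 3.3]{revcusp}. Those two stages can
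now be replaced by the sharp $L^1$--$L^\infty$ estimate of Topping and
Yin \cite[Theorem 1.1]{TY}, which also implies our Lemma \ref{cap}.
That estimate rests in turn on a Harnack inequality for a potential,
the Brezis-Merle inequality and Calder\'on-Zygmund theory.

None of these results is invoked below. We quote only the existence
theorem of Giesen and Topping \cite{GT2} and interior parabolic
regularity, both of which \cite{Top} needs as well. (The results of
Chen and Yau do enter the proof of that existence theorem.) Every
upper bound near the origin is proved here directly.

Several of the ideas are borrowed. Holding up one circle with a cigar,
and then using a cusp as a lower barrier outside it, comes from
\cite[\S2.3]{Top}. Our cigar is wide enough for the exact flow
$2t\,g_{hyp}$ to serve as that barrier. The sliding cap adapts the
spherical caps in the proof of \cite[Lemma 3.3]{revcusp}, and cigars
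touching a cusp appear in \cite{TY2}. Essentially our family of cigars
is used in \cite[\S1]{TY} to show that the estimate there is sharp.
Nor is the limiting behaviour a new phenomenon: V\'azquez \cite{Vaz}
showed that a point mass in the plane drains at rate $4\pi$, and Di
Nezza, Guedj and Lu \cite{DGL} show that the K\"ahler-Ricci flow on a
compact manifold produces cusps along a divisor until its mass is used
up. What we add is the barrier of Lemma \ref{upper}, and the
observation that with it and a translation in time the whole theorem
reduces to a few elementary comparisons.

\section{Construction of the flows}

We describe a flow $U|dz|^2$ by its conformal factor $U>0$, which
solves $U_t=\Delta\ln U$; see Appendix \ref{2D}. Throughout, $T>0$ is
fixed.

\subsection{Definition of the flows $U_k$}

For each integer $k\ge1$, set $\mu=\mu_k=\sqrt{2T/k}$ and
\[
\cc_k(z,t)=\frac{\mu^2}{r^2+e^{-2k(1-t/T)}}.
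\]
By \eqref{cigar}, this is a Ricci flow (Hamilton's cigar soliton).
Define $U_k$, on $D\times[0,\infty)$, to be the flow given by Theorem
\ref{exist} with initial data
\[
U_k(z,0)=\cc_k(z,0)=\frac{2T}{k\,(r^2+e^{-2k})}.
\]
Its maximality gives two lower bounds:
\begin{equation}
\label{basic}
U_k\ge\cc_k
\qquad\text{and}\qquad
U_k\ge\frac{8t}{(1-r^2)^2}=\frac{2t}{r^2\sinh^2s}.
\end{equation}
For the second, take $R>1$ and note that the hyperbolic flow
$(2t+\ep)\,4R^2(R^2-r^2)^{-2}$ starts below $U_k$ on $D$ when $\ep>0$
is small. Then let $\ep\downarrow0$ and $R\downarrow1$.

\subsection{\emph{A priori} estimates}
\label{estimates}

\subsubsection{Adding a cusp to a cylinder}

\begin{lemma}
\label{upper}
On $\Do\times[0,\infty)$ we have
\[
r^2U_k\le F_k(s,t):=\bigg(\frac{\sqrt{2t}}{s}+\mu\bigg)^2.
\]
\end{lemma}

\begin{proof}
Since $F_k=s^{-2}(\sqrt{2t}+\mu s)^2$, for $s,t>0$ we have
\[
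(\ln F_k)_{ss}=\frac2{s^2}-\frac{2\mu^2}{(\sqrt{2t}+\mu s)^2}
\le\frac2{s^2}
\le\frac2{s^2}\cdot\frac{\sqrt{2t}+\mu s}{\sqrt{2t}}=(F_k)_t.
\]
By \eqref{radial}, for each $\de>0$ the function
$W=r^{-2}F_k(s-\de,t+\de)$ is then a supersolution for $s>\de$ and
$t\ge0$. It satisfies $W\ge\mu^2/r^2\ge U_k(\cdot,0)$, and it tends to
infinity, uniformly in $t$, both as $s\downarrow\de$ and as
$s\to\infty$. Meanwhile $U_k$ is bounded on
$\{r\le e^{-\de}\}\times[0,t_1]$ for each $t_1>0$. Thus Lemma
\ref{comp} gives $U_k\le W$ on $\{\de+\ep\le s\le1/\ep\}\times[0,t_1]$
for all small $\ep>0$. Let $\ep\downarrow0$ and then $\de\downarrow0$.
\end{proof}

\subsubsection{Before time $T$: the cusp persists}

\begin{lemma}
\label{lower}
Fix $\tau\in(0,T)$ and set $s_k=k(1-\tau/T)$. If $k$ is large enough,
then
\[
r^2U_k\ge\frac{2t}{s^2}
\qquad\text{for }0<s\le s_k\text{ and }0<t\le\tau.
\]
\end{lemma}

\begin{proof}
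On the circle $s=s_k$, for $t\le\tau$, we have
$e^{-2k(1-t/T)}\le r^2$. The first bound in \eqref{basic} therefore
gives
\begin{equation}
\label{circle}
r^2U_k\ge\frac{\mu^2}2=\frac Tk\ge\frac{2T}{s_k^2}
\end{equation}
there, provided $k\ge2(1-\tau/T)^{-2}$. For $\de\in(0,\tau)$, consider
\[
V=\frac{2(t-\de)}{r^2(s+\de)^2},
\]
which by \eqref{radial} is a Ricci flow for $t>\de$. We compare it with
$U_k$ on $\{\ep\le s\le s_k\}\times[\de+\ep,\tau]$. Where $s=s_k$, we
have $V\le U_k$ by \eqref{circle}. The second bound in \eqref{basic}
gives
\[
\frac V{U_k}\le\frac{t-\de}t\cdot\frac{\sinh^2s}{(s+\de)^2},
\]
so for small $\ep>0$ we also have $V\le U_k$ on the faces $s=\ep$ and
$t=\de+\ep$. Apply Lemma \ref{comp}, and let $\ep\downarrow0$ and then
$\de\downarrow0$.
\end{proof}

\subsubsection{After time $T$: the cusp closes}

\begin{lemma}
\label{cap}
Fix $\tau>T$. There are constants $S\ge1$ and $C<\infty$, independent
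of $k$, such that $U_k\le C(1+t)$ on
$\{r\le e^{-S}\}\times[\tau,\infty)$.
\end{lemma}

\begin{proof}
The function $G(s):=F_k(s,\tau)$ is decreasing and exceeds $\mu^2$. By
Lemma \ref{upper}, $r^2U_k\le G(s)$ for $t\le\tau$. For $1\le S<k$ we
have
\[
\int_S^kG\,ds\le\frac{2\tau}S+2\sqrt{2\tau}\,\mu\ln k+2T,
\]
and $\mu\ln k\to0$ as $k\to\infty$. Fix $\de\in(0,1)$ and $S\ge1$ with
$(1+\de)(T+\tau/S)<\tau$. Then for all large $k$,
\[
t_k:=\frac{1+\de}2\int_S^kG\,ds\le\tau.
\]
For these $k$, let $\si:[0,t_k]\to[S,k]$ be the decreasing function
defined by $t=\frac{1+\de}2\int_{\si(t)}^kG\,ds$. Our sliding cap is
\[
W=\frac{f(t)}{r^2+a(t)},
\qquad\text{where}\quad
f=(1+\de)\,G(\si)\quad\text{and}\quad a=\de e^{-2\si}.
\]
Here $f'\ge0$, and $\si'=-2/f$ gives $fa'=4a$. So $W$ is a
supersolution by \eqref{cigar}. We compare it with $U_k$ on the compact
set
\[
\{(z,t):\ 0\le t\le t_k,\ r\le e^{-\si(t)}\}.
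\]
At $t=0$ we have $f\ge\mu^2$ and $a\le e^{-2k}$, so $W\ge U_k$. Where
$r=e^{-\si(t)}$ we have $r^2W=G(\si)\ge r^2U_k$. Hence $U_k\le W$
throughout, by Lemma \ref{comp}. Since $\si(t_k)=S$, it follows that
\begin{equation}
\label{attk}
U_k(\cdot,t_k)\le(1+\de^{-1})\,e^{2S}G(S)\le C
\qquad\text{on }\{r\le e^{-S}\},
\end{equation}
with $C$ independent of $k$, because $\mu^2\le2T$. For the finitely
many remaining $k$, we set $t_k=0$ and increase $C$ so that
$U_k(\cdot,t_k)\le C$ on this disc too.

After increasing $C$ once more, Lemma \ref{upper} gives
$U_k\le C(1+t)$ on the circle $r=e^{-S}$, for all $k$ and all $t\ge0$.
The function $C(1+t)$ is a supersolution, so Lemma \ref{comp} and
\eqref{attk} extend this bound to the disc $\{r\le e^{-S}\}$ for all
$t\ge t_k$.
\end{proof}

\subsection{Passage to the limit, and proof of Theorem \ref{main}}
\label{limit}

Set
\[
\Omega=\big(D\times(0,\infty)\big)\setminus\big(\{0\}\times(0,T]\big),
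\]
and consider any subset of $\Omega$ of the form $E\times[\tau,\infty)$
with $E$ compact. In other words, $\tau>0$, and either $0\notin E$ or
$\tau>T$. By \eqref{basic} and Lemmas \ref{upper} and \ref{cap},
\begin{equation}
\label{twosided}
8t\le U_k\le Ct\qquad\text{on }E\times[\tau,\infty),
\end{equation}
with $C$ independent of $k$. To obtain estimates that are uniform as
$t\to\infty$, we normalise as in \cite[\S2.2]{GT2}. The functions
$w_k=\ln(U_k/2t)$, in the time variable $\xi=\frac12\ln(2t)$, solve
\begin{equation}
\label{normalised}
w_\xi=e^{-w}\Delta w-2.
\end{equation}
By \eqref{twosided}, applied with a slightly larger $E$ and a slightly
smaller $\tau$, they are uniformly bounded on parabolic cylinders of a
fixed size in $(z,\xi)$ about all points of $E\times[\tau,\infty)$.
Interior regularity (Appendix \ref{2D}) then bounds each derivative of
$w_k$ with respect to $(z,\xi)$ on $E\times[\tau,\infty)$,
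independently of $k$. In particular,
\begin{equation}
\label{curv}
\big|K[U_k|dz|^2]\big|=\frac{e^{-w_k}|\Delta w_k|}{4t}\le\frac Ct
\qquad\text{on }E\times[\tau,\infty).
\end{equation}
The interiors of these sets cover $\Omega$. By the Arzel\`a-Ascoli
theorem, after passing to a subsequence, $U_k$ converges smoothly
locally on $\Omega$ to a Ricci flow $U_\infty>0$. As $\mu\to0$ and
$s_k\to\infty$, Lemmas \ref{upper} and \ref{lower} show that
\begin{equation}
\label{cusp}
U_\infty=\frac{2t}{r^2s^2}\qquad\text{on }\Do\times(0,T),
\end{equation}
and by continuity this holds at $t=T$ as well.

Now take $T=\eta+\frac12$, and for $t\ge0$ define
\[
g_k(t)=U_k(\cdot,t+\tfrac12)\,|dz|^2
\qquad\text{and}\qquad
g_\infty(t)=U_\infty(\cdot,t+\tfrac12)\,|dz|^2.
\]
By \eqref{basic}, each $g_k(t)$ dominates the Poincar\'e metric, and
so is complete. Parts 1 and 4 are the convergence on $\Omega$, and Part
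2 is \eqref{cusp}. Part 3 follows from Part 4, since for $t>\eta$ a
radial segment ending at the origin has finite length. Part 5 is
\eqref{curv}, first with $E=\{\ep\le r\le1-\ep\}$ and $\tau=\frac12$,
and then with $E=\{r\le1-\ep\}$ and $\tau=\frac32>T$. This proves
Theorem \ref{main}.\qed

\appendix

\section{Conformal factors of Ricci flows on surfaces}
\label{2D}

The metric $U|dz|^2$ has Gauss curvature $K=-\frac1{2U}\Delta\ln U$.
Ricci flow on a surface reads $\partial_tg=-2Kg$, so it preserves the
conformal class and reduces to $U_t=\Delta\ln U$. We call a smooth
positive function $U$ a \emph{supersolution} if $U_t\ge\Delta\ln U$,
and a \emph{subsolution} if the opposite inequality holds.

On radial functions $\Delta=r^{-2}\partial_s^2$, and
$\Delta\ln(r^2+a)=4a(r^2+a)^{-2}$ for $a>0$. Consequently
\begin{align}
U&=\frac{F(s,t)}{r^2}
&&\Longrightarrow&
U_t-\Delta\ln U&=\frac{F_t-(\ln F)_{ss}}{r^2},
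\label{radial}\\
U&=\frac{f(t)}{r^2+a(t)}
&&\Longrightarrow&
U_t-\Delta\ln U&=\frac{f'}{r^2+a}+\frac{4a-fa'}{(r^2+a)^2}.
\label{cigar}
\end{align}

The first result that we quote provides the flows.

\begin{thm}[Giesen and Topping; part of {\cite[Theorem 1.3]{GT2}}]
\label{exist}
For every smooth $U_0:D\to(0,\infty)$ there is a smooth Ricci flow $U$
on $D\times[0,\infty)$ with $U(\cdot,0)=U_0$ that is maximally
stretched: every smooth Ricci flow $V$ on $D\times[0,t_1]$ with
$V(\cdot,0)\le U_0$ satisfies $V\le U$ there.
\end{thm}

The second is interior regularity. If $w$ is a smooth solution of
\eqref{normalised} with $|w|\le L$ on
$\{|z-z_0|\le\rho\}\times[\xi_0-\rho^2,\xi_0]$, then each derivative of
$w$ at $(z_0,\xi_0)$ is bounded in terms of its order, $L$ and $\rho$.
Indeed, $v=e^w$ solves the uniformly parabolic equation
$v_\xi=\operatorname{div}(v^{-1}\nabla v)-2v$, so it obeys an interior
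H\"older estimate \cite[Theorem III.10.1]{LSU}. The interior Schauder
estimates \cite[Theorem IV.10.1]{LSU} can then be applied repeatedly to
\eqref{normalised}.

\section{The comparison principle}
\label{compapp}

We use the classical comparison principle in a form that allows the
domain to move. For a compact set $Q\subset\R^2\times(-\infty,t_1]$,
the \emph{parabolic boundary} of $Q$ means its boundary relative to
$\R^2\times(-\infty,t_1]$.

\begin{lemma}
\label{comp}
Let $V$ be a subsolution and $W$ a supersolution on $Q$, both smooth
and positive up to the boundary. If $V\le W$ on the parabolic boundary
of $Q$, then $V\le W$ on $Q$.
\end{lemma}

\begin{proof}
Put $h=\ln(V/W)$ and choose $\Lambda>\max_Q|W_t|/W$. Suppose that
$e^{-\Lambda t}h$ has a positive maximum. This is attained off the
parabolic boundary, at a point where $h_t\ge\Lambda h$ and
$\Delta h\le0$. At that point $V_t\le\Delta\ln V\le\Delta\ln W\le W_t$,
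and so
\[
h_t=\frac{V_t}V-\frac{W_t}W\le\frac{W_t}W\,(e^{-h}-1)
\le\frac{|W_t|}W\,h<\Lambda h,
\]
a contradiction.
\end{proof}

\end{document}
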